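\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\W}{\mathbb W}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Pp}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\ONE}{\mathbf 1}
\newcommand{\del}{\partial}
\newcommand{\uh}{\widehat u}

\begin{document}

\title{A short proof of the one-force-one-solution principle\\ for boundary-driven flows around a Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a spherically symmetric pressureless fluid outside a Schwarzschild black hole, driven by stationary ergodic boundary data. Bakhtin and LeFloch proved that, when the growth rate $\rho$ of the minimal action along the boundary is negative, there is a stationary global solution which is a pullback attractor and is unique in its basin. Under an additional assumption on the rate of averaging, they showed that its velocity at infinity is $\sqrt{-2\rho}$. We give a short proof of all these statements. One exchange of two crossing paths yields an explicit formula for the global solution, as a minimum over a single departure time, and the conclusions are read off from this formula. The assumption on the rate of averaging turns out to be unnecessary. The same argument covers the flat Burgers equation on a half-line.
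\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and objectives}

A randomly forced fluid obeys the \emph{one-force-one-solution principle} if, within a given class of flows, the history of the forcing determines the present state. For the inviscid Burgers equation this principle was established on the circle in \cite{EKMS}, on an interval with random boundary conditions in \cite{B07}, and on the line with Poisson forcing in \cite{B13,BCK}. Bakhtin and LeFloch \cite{BL} proved it for a pressureless fluid outside a Schwarzschild black hole, forced on a sphere $r=r_*$ near the horizon. The purpose of this paper is to simplify the proof of their theorem.

The difficulty in the curved geometry is that particles may fall back, so that an action minimizer can leave the boundary and return to it many times. The proof in \cite[Section 5.2]{BL} begins with sublinear estimates for long characteristics. It obtains existence from the coalescence of extremal minimizers, and attraction from separate analyses of slow and fast characteristics. The velocity at infinity is found by three Borel--Cantelli arguments, which require a summable bound on the deviations of the action from its linear growth.

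Our proof has three steps.
\begin{itemize}
\item A change of the radial variable turns the action into that of a Newtonian particle on a half-line. The Lagrangian is nonnegative away from the boundary.
\item Let $S^{s,t}$ be the least action between two boundary points, and let $F(x,T)$ be the deterministic cost of travelling from the boundary to $x$ in time $T$. By exchanging two crossing paths, we show that the potential of any solution that starts early enough from data in the basin is, on a given bounded interval and up to a constant,
\[
G(t,x)=\min_{s<t}\big\{F(x,t-s)-S^{s,t}\big\}.
\]
All returns to the boundary are absorbed in $S^{s,t}$. This gives existence, attraction and uniqueness, for both velocity and density.
\item Completing a square in this formula gives the velocity at infinity, with no assumption on the rate of averaging.
\end{itemize}

Several ingredients come from earlier work. The model, its variational formula and the constant $\rho$ are those of \cite{BL}. In flat space, where $S^{s,t}$ is simply an integral of the forcing, the formula for $G$ and the bound that excludes paths avoiding the boundary appear in \cite[Section 4.3]{BL}. The exchange of paths is the crossing trick of Alm and Wierman \cite{AW}, which Auffinger, Damron and Hanson \cite{ADH} used to construct Busemann functions along a boundary in first-passage percolation. Our contribution is to observe that this trick makes the flat formula survive when $S^{s,t}$ is only subadditive, and to derive the whole theorem from it. No result of \cite{BL} is used. Apart from elementary calculus of variations, we rely only on the ergodic theorems of Birkhoff and Kingman.

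The paper is organized as follows. Section~\ref{sec2} presents the model and the change of variable. Section~\ref{sec3} defines the evolution and checks its standard properties. The main theorem is stated and proved in Section~\ref{sec4}. Section~\ref{sec5} contains concluding remarks.

\section{The fluid model of interest}\label{sec2}

\subsection{The Euler--Schwarzschild model}

Fix a mass $M\ge0$ and a radius $r_*>2M$, and put $a(r)=1-2M/r$. When $M=0$ we take $a\equiv1$ and also allow $r_*=0$. The velocity $u$ and the integrated density $v$ satisfy
\begin{equation}\label{eq:ES}
\del_tu+a\,\del_r\Big(\frac{u^2}2\Big)=\frac M{r^2}(u^2-1),\qquad
\del_tv+a\,u\,\del_rv=0,\qquad r>r_*,
\end{equation}
with boundary data $\phi(t)$ for $u$ and $\psi(t)$ for $v$. The first equation is the Burgers--Schwarzschild equation. Its conservation form is
\[
\del_t\big(a^{-2}u\big)+\del_r\Big(\frac{u^2-1}{2a}+\frac12\Big)=0.
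\]

\subsection{Reduction to a particle in a potential}

Introduce
\begin{equation}\label{eq:change}
x=\int_{r_*}^r a^{-3/2}\,dr',\qquad \uh=\frac u{\sqrt a},\qquad
V(x)=\frac{1-a}{2a}=\frac M{r-2M},\qquad \beta(t)=\frac{\phi_+(t)^2}{2a(r_*)},
\end{equation}
where $\phi_+=\max(\phi,0)$. We regard functions of $r$ as functions of $x\ge0$ whenever convenient. The function $V$ is smooth, nonincreasing and tends to $0$ at infinity, and $V',V''$ are bounded. We write $V_0=V(0)$. Since $a^{-2}u\,dr=\uh\,dx$, the system becomes
\[
\del_t\uh+\del_x\Big(\frac{\uh^2}2-V\Big)=0,\qquad \del_tv+\uh\,\del_xv=0,\qquad x>0.
\]
Its characteristics solve
\begin{equation}\label{eq:char}
\ddot\chi=V'(\chi),
\end{equation}
and conserve the energy $E=\frac12\dot\chi^2-V(\chi)$.

The action of \cite[Section 5.1]{BL} is the time integral of
\[
\frac{u^2-(1-a)}{2a}+\frac{2M}{r-2M}\quad\text{for }r>r_*,\qquad\quad
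-\frac{\phi_+^2-(1-a)}{2a}\quad\text{for }r=r_*,
\]
where $u=\dot r/a$. As $\dot x=u/\sqrt a$, these expressions equal $\frac12\dot x^2+V$ and $V_0-\beta$, respectively. In the variable $x$, the action of a path $\gamma$ on $[s,t]$ is therefore
\begin{equation}\label{eq:action}
\Ac(\gamma)=\int_s^t\Big(\frac12\dot\gamma^2+V(\gamma)-\beta\,\ONE_{\gamma=0}\Big).
\end{equation}
Throughout, a \emph{path} is an $H^1$ function from a compact time interval to $[0,\infty)$.

\section{The Hopf--Lax--Oleinik formula}\label{sec3}

As in \cite{BL}, solutions of the initial-boundary value problem are defined by a variational formula, whose flat version goes back to Joseph \cite{J}. The arguments of this section are standard (see \cite{CS} for problems without a boundary term), and we include them for completeness. Here $\beta$ is any nonnegative, locally integrable function.

\subsection{Formulation of the problem}

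The \emph{potential} of an initial velocity $w\in L^1_{\rm loc}([r_*,\infty))$ is $W(x)=\int_{r_*}^{r}a^{-2}w\,dr'$. For $m,\kappa\ge0$ and $p\in\R$, set
\[
\W(m,\kappa)=\big\{w:\ W(y)\ge-m-\kappa y\ \text{ for all }y\ge0\big\},\qquad
\U_p=\Big\{w:\ \liminf_{r\to\infty}\frac1r\int_{r_*}^rw>p\Big\}.
\]
We call $w$ \emph{admissible} if it belongs to some $\W(m,\kappa)$. For every $p>0$,
\begin{equation}\label{eq:classes}
\U_{-p}\subset\bigcup_{m\ge0,\ 0\le\kappa<p}\W(m,\kappa).
\end{equation}
Indeed, if $w\in\U_{-p}$, then $\int_{r_*}^r(w+\kappa')$ is bounded below for some $\kappa'\in(0,p)$. The weight $a^{-2}$ is positive and nonincreasing, so an integration by parts shows that $\int_{r_*}^ra^{-2}(w+\kappa')$ is bounded below too. Since $\int_{r_*}^ra^{-2}\sim x$ at infinity, any $\kappa\in(\kappa',p)$ will do.

For $w\in\W(m,\kappa)$ prescribed at time $t_0$, put $U(t_0,\cdot)=W$ and
\begin{equation}\label{eq:HLO}
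U(t,x)=\inf\big\{W(\gamma(t_0))+\Ac(\gamma):\ \gamma\text{ a path on }[t_0,t],\ \gamma(t)=x\big\},\qquad t>t_0.
\end{equation}
A path attaining the infimum is a \emph{minimizer}. In \cite{BL} the infimum is restricted to paths made of characteristics and boundary segments; Section~\ref{sec:light} checks that this makes no difference. Writing $\gamma(t_0)=x-\int\dot\gamma$ and using $V\ge0$, we obtain
\begin{equation}\label{eq:lower}
W(\gamma(t_0))+\Ac(\gamma)\ge-m-\kappa x-\frac{\kappa^2}2(t-t_0)
+\frac12\int_{t_0}^t(\dot\gamma+\kappa)^2-\int_{t_0}^t\beta\,\ONE_{\gamma=0}.
\end{equation}

\begin{lemma}\label{lem:min}
Let $w\in\W(m,\kappa)$, $t>t_0$ and $R>0$.
\begin{enumerate}
\item[(a)] Minimizers exist. Those ending in $[0,R]$ satisfy an $H^1$ bound that depends on $w$ only through $m$ and $\kappa$. Wherever a minimizer is positive, it is smooth and solves \eqref{eq:char}.
\item[(b)] The function $U(t,\cdot)$ is absolutely continuous on $[0,R]$ and locally semiconcave on $(0,\infty)$. For each $x>0$, the right derivative $\del_x^+U(t,x)$ is the terminal velocity of some minimizer.
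\end{enumerate}
\end{lemma}

\begin{proof}
(a) The straight path from $(t_0,0)$ bounds $U(t,x)$ from above, so \eqref{eq:lower} gives the $H^1$ bound, also for minimizing sequences. If $\gamma_n\to\gamma$ weakly in $H^1$, hence uniformly, then $\limsup\ONE_{\gamma_n=0}\le\ONE_{\gamma=0}$. By Fatou's lemma, the functional in \eqref{eq:HLO} is weakly lower semicontinuous. Thus minimizers exist and $U(t,\cdot)$ is lower semicontinuous. Where $\gamma>0$, \eqref{eq:char} is the Euler--Lagrange equation.

(b) Let $\gamma$ be a minimizer ending at $x>0$. By (a), $\gamma\ge x/2$ on $[t-\delta,t]$, with $\delta>0$ locally uniform in $x$. Add $h(s-t+\delta)_+/\delta$ to $\gamma(s)$. Taylor's formula and \eqref{eq:char} give
\[
U(t,x+h)\le U(t,x)+\dot\gamma(t)h+Ch^2,\qquad |h|<x/2,
\]
with $C$ locally uniform in $x$. So $U(t,\cdot)$ is locally semiconcave, and terminal velocities are supergradients. Now take minimizers $\gamma_n$ ending at points $x_n\downarrow x$. Their terminal velocities tend to $\del_x^+U(t,x)$. A subsequence converges uniformly to a minimizer ending at $x$, and by \eqref{eq:char} the convergence is $C^1$ near $t$.

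At $x=0$, the same perturbation with $\delta=h\downarrow0$ shows upper semicontinuity, hence continuity. Finally, $V'$ is bounded, so a minimizer with a very negative terminal velocity has a very negative velocity on all of $[t_0,t]$, contrary to (a). Hence $\del_x^+U(t,\cdot)$ is bounded below on $(0,R]$, and absolute continuity up to $0$ follows.
\end{proof}

\subsection{The evolution operators}

Given an admissible velocity $w$ and any density $z$ at time $t_0$, define $\Phi^{t_0,t}(w,z)=(u,v)(t,\cdot)$ as follows. The velocity is given by $\uh(t,x)=\del_x^+U(t,x)$, so it is right-continuous at shocks. The \emph{backward characteristic} from $(t,x)$ is the solution $\chi$ of \eqref{eq:char} with $\chi(t)=x$ and $\dot\chi(t)=\uh(t,x)$, followed into the past until it first reaches the boundary or the initial time. By Lemma~\ref{lem:min}, it is the final piece of a minimizer. We set
\[
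v(t,x)=\begin{cases}\psi(\tau)&\text{if $\chi$ reaches the boundary at a time }\tau\ge t_0,\\ z(\chi(t_0))&\text{otherwise.}\end{cases}
\]
The potential of $u(t,\cdot)$ is $U(t,\cdot)-U(t,0)$, so $u(t,\cdot)$ is admissible by \eqref{eq:lower}.

\begin{lemma}\label{lem:cocycle}
Let $t_0<t_1<t_2$.
\begin{enumerate}
\item[(a)] One has $\Phi^{t_0,t_2}=\Phi^{t_1,t_2}\circ\Phi^{t_0,t_1}$.
\item[(b)] Given $m,\kappa,R$, there is $R'$ such that, for $w\in\W(m,\kappa)$, the restriction of $\Phi^{t_1,t_2}(w,z)$ to $(0,R)$ depends only on the restriction of $(w,z)$ to $(0,R')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u$, part (a) follows by splitting paths at time $t_1$. For $v$, only a backward characteristic $\chi$ from $(t_2,x)$ that stays positive on $[t_1,t_2]$ needs attention. Let $y=\chi(t_1)$. A minimizer ending at $(t_1,y)$ with velocity $\uh(t_1,y)$, followed by $\chi$, is again a minimizer, so it is smooth at $t_1$. Hence the backward characteristic from $(t_1,y)$ continues $\chi$, and $v(t_2,x)=v(t_1,y)$. Part (b) follows from the bound in Lemma~\ref{lem:min}(a).
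\end{proof}

\section{The model with random boundary forcing}\label{sec4}

\subsection{Ergodicity properties}

Let $(\Theta^t)_{t\in\R}$ be an ergodic, measurable, measure-preserving flow on $(\Omega,\mathcal F,\Pp)$. The boundary data are $\phi(t)=\phi(\Theta^t\omega)$ and $\psi(t)=\psi(\Theta^t\omega)$, where $\phi,\psi$ are real random variables. We assume only that $q^2:=\E\phi_+^2$ is finite, which is automatic in the relativistic range $|\phi|<1$. After discarding an invariant null set, $\beta$ is locally integrable. Define
\begin{align*}
S^{s,t}&=\inf\big\{\Ac(\gamma):\ \gamma\text{ a path on }[s,t],\ \gamma(s)=\gamma(t)=0\big\},\\
F(x,T)&=\inf\Big\{\int_0^T\Big(\frac12\dot\eta^2+V(\eta)\Big):\ \eta\text{ a path on }[0,T],\ \eta(0)=0,\ \eta(T)=x\Big\}.
\end{align*}
The function $F$ is deterministic and nonnegative.

\begin{proposition}\label{prop:rho}
There are a constant $\rho\le0$ and an invariant event $\Omega_0$ of probability one on which
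\begin{equation}\label{eq:rho}
\lim_{s\to-\infty}\frac{S^{s,t}}{t-s}=\rho\qquad\text{for every }t\in\R.
\end{equation}
If $q^2>2M/r_*$ with $M>0$, then $\rho<0$. If $M=0$, then $\rho=-q^2/2$.
\end{proposition}

\begin{definition}
A \emph{global solution} is a random family $(u,v)(t,\cdot)$, $t\in\R$, with admissible velocities, such that almost surely $\Phi^{t_0,t_1}\big((u,v)(t_0,\cdot)\big)=(u,v)(t_1,\cdot)$ for all $t_0<t_1$. It is \emph{stationary} if $(u,v)_\omega(t,\cdot)=(u,v)_{\Theta^t\omega}(0,\cdot)$.
\end{definition}

\begin{theorem}[One force, one solution]\label{thm:main}
Suppose that $\rho<0$, and let $\theta=\sqrt{-2\rho}$. On $\Omega_0$, put $G(t,0)=0$ and
\begin{equation}\label{eq:G}
G(t,x)=\inf_{s<t}\big\{F(x,t-s)-S^{s,t}\big\},\qquad x>0.
\end{equation}
\begin{enumerate}
\item (Existence.) The derivative $\uh=\del_x^+G$ exists for $x>0$, and the backward characteristic from $(t,x)$ with velocity $\uh(t,x)$ reaches the boundary at a finite time $\tau(t,x)$. The pair $u=\sqrt a\,\uh$, $v=\psi(\tau)$ is a stationary global solution of \eqref{eq:ES}. At time $t$, it depends only on the forcing up to time $t$.
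\item (Pullback attraction.) Let $\omega\in\Omega_0$, $t\in\R$, $R>0$, $m\ge0$ and $0\le\kappa<\theta$. There is $\sigma<t$ such that, for all $t_0\le\sigma$, all $w\in\W(m,\kappa)$ and all $z$,
\[
\Phi^{t_0,t}(w,z)=(u,v)(t,\cdot)\quad\text{on }\{0<x<R\}.
\]
In particular, by \eqref{eq:classes}, every pair $(w,z)$ with $w\in\U_{-\theta}$ is attracted.
\item (Uniqueness.) A stationary global solution $(\tilde u,\tilde v)$ such that $\tilde u(0,\cdot)\in\U_{-\theta}$ almost surely coincides with $(u,v)$ almost surely.
\item (Velocity at infinity.) For every $\omega\in\Omega_0$ and $t\in\R$, one has $\lim_{r\to\infty}u(t,r)=\theta$.
\end{enumerate}
The same statements hold for the velocity equation alone.
\end{theorem}

This contains Theorems 5.2, 5.4, 5.5 and 5.11 and Corollary 5.3 of \cite{BL}. There, the data satisfy $\liminf r^{-1}\int_{r_*}^rw\ge p$, where either $p\in[0,1)$, or $p\in(-1,0)$ and $\rho<-p^2/2$. In both cases $p>-\theta$, so $w\in\U_{-\theta}$. Convergence in the metric of \cite{BL} means eventual agreement on each bounded interval, as in Part 2. Part 4 is their Theorem 5.5 without its assumption on the rate of averaging. For $M=0$ and $q>0$ we have $\theta=q$, and we recover their Theorems 4.2--4.4, again without that assumption.

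\subsection{Proofs of Proposition~\ref{prop:rho} and Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
The quantity $S^{s,t}$ is a $1$-Lipschitz function of $\beta\in L^1(s,t)$, so it is measurable. Concatenating paths shows that it is subadditive, and comparison with the path $\gamma\equiv0$ gives
\begin{equation}\label{eq:Sbounds}
-\int_s^t\beta\le S^{s,t}\le\int_s^t(V_0-\beta)\le V_0(t-s).
\end{equation}
Kingman's theorem \cite{K} states that if $L$ preserves $\Pp$, and if integrable variables $X_n$ satisfy $X_{n+k}\le X_n+X_k\circ L^n$ and $\inf_n\E X_n/n>-\infty$, then $X_n/n$ converges almost surely to a finite $L$-invariant limit. With $X_n=S^{-n,0}$ and $L=\Theta^{-1}$, this gives \eqref{eq:rho} for integer $s$ and $t$, with a limit independent of $t$. The inequalities
\[
S^{\lfloor s\rfloor,\lceil t\rceil}-2V_0\le S^{s,t}\le S^{\lceil s\rceil,\lfloor t\rfloor}+2V_0
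\]
extend this to real $s$ and $t$. The limit is then invariant under the flow, hence constant.

Travelling to a point $R$, waiting there and returning shows that $\rho\le V(R)$ for every $R$, so $\rho\le0$. By \eqref{eq:Sbounds} and Birkhoff's theorem, $-\E\beta\le\rho\le V_0-\E\beta$. In view of \eqref{eq:change}, this gives the last two assertions.
\end{proof}

The following lemma is deterministic. Its part (a) is the key to the proof.

\begin{lemma}\label{lem:cross}
Let $w\in\W(m,\kappa)$ be prescribed at time $t_0$. Let $\gamma$ be a minimizer ending at $(t,x)$, with $x>0$, and put $D=U(t,x)-U(t,0)$.
\begin{enumerate}
\item[(a)] For every $s\in[t_0,t)$, one has $D\le F(x,t-s)-S^{s,t}$.
\item[(b)] If $\gamma$ visits the boundary, for the last time at $\tau$, then $D\ge\int_\tau^t\big(\frac12\dot\gamma^2+V(\gamma)\big)-S^{\tau,t}$.
\item[(c)] If $\gamma$ avoids the boundary, then $D\ge-m-\kappa x-\frac12\kappa^2(t-t_0)-S^{t_0,t}$.
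\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\xi$ be a minimizer ending at $(t,0)$, and let $\eta$ be any path from $(s,0)$ to $(t,x)$. Since $\xi(s)\ge\eta(s)$ and $\xi(t)<\eta(t)$, the two paths meet. Exchange their parts after a meeting time. This produces a path from $(t_0,\xi(t_0))$ to $(t,x)$ and a path from $(s,0)$ to $(t,0)$, with the same total action. Therefore
\[
U(t,x)+S^{s,t}\le U(t,0)+\Ac(\eta).
\]
Drop the term $-\beta\,\ONE_{\eta=0}\le0$ from $\Ac(\eta)$ and take the infimum over $\eta$.

(b) We have $U(t,x)=U(\tau,0)+\int_\tau^t\big(\frac12\dot\gamma^2+V(\gamma)\big)$ and $U(t,0)\le U(\tau,0)+S^{\tau,t}$.

(c) Combine \eqref{eq:lower} with $U(t,0)\le S^{t_0,t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\omega\in\Omega_0$. By \eqref{eq:rho} and \eqref{eq:Sbounds}, the number $m_t:=\max\big(0,\sup_{s<t}S^{s,t}\big)$ is finite for every $t$.

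\medskip\noindent
1. \emph{The formula, and attraction.} Fix $t,R,m$ and $\kappa<\theta$, and put $K=\frac12R^2+V_0-S^{t-1,t}$. Taking $s=t-1$ and a straight path, we see that $G(t,x)\le K$ for $0<x\le R$. Since $\frac12\kappa^2<-\rho$, by \eqref{eq:rho} we can choose $\sigma\le t-1$ such that
\begin{equation}\label{eq:sigma}
-m-\kappa R-\tfrac12\kappa^2(t-s)-S^{s,t}>K+1\qquad\text{for all }s\le\sigma.
\end{equation}
In particular $-S^{s,t}>K+1$ for these $s$. As $F\ge0$, they do not contribute to the infimum \eqref{eq:G} when $x\le R$.

Let $t_0\le\sigma$, $w\in\W(m,\kappa)$ and $0<x\le R$, and let $\gamma$ be any minimizer ending at $(t,x)$. Lemma~\ref{lem:cross}(a) gives $D\le G(t,x)\le K$. By \eqref{eq:sigma} with $s=t_0$, this excludes case (c). So $\gamma$ has a last visit $\tau$ to the boundary, and case (b) gives $D\ge F(x,t-\tau)-S^{\tau,t}\ge G(t,x)$. Hence equality holds throughout:
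\begin{equation}\label{eq:formula}
U(t,x)-U(t,0)=G(t,x)=\int_\tau^t\Big(\frac12\dot\gamma^2+V(\gamma)\Big)-S^{\tau,t}.
\end{equation}
Thus $\del_x^+U(t,\cdot)=\del_x^+G(t,\cdot)$ on $(0,R)$. The backward characteristics from these points are therefore independent of $t_0$ and $w$. They reach the boundary, being final pieces of minimizers. This shows that $(u,v)$ is well defined, and proves Part 2.

\medskip\noindent
2. \emph{Existence.} Stationarity and the dependence on the past are clear from \eqref{eq:G}. Like $S$, the value $U(t,x)$ is measurable in $\omega$; hence so are $G$, $u$, $\tau$ and $v$. Fix $t_1<t_2$, and let $(u_n,v_n)=\Phi^{-n,t_1}(0,0)$ for $-n<t_1$. By Lemma~\ref{lem:cross}(b,c) with $m=\kappa=0$, every $u_n$ belongs to $\W(m_{t_1},0)$. So does $u(t_1,\cdot)$, by \eqref{eq:G}. Part 2 and Lemma~\ref{lem:cocycle} now show that, on any bounded interval and for $n$ large enough,
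\[
\Phi^{t_1,t_2}\big((u,v)(t_1,\cdot)\big)=\Phi^{t_1,t_2}(u_n,v_n)=\Phi^{-n,t_2}(0,0)=(u,v)(t_2,\cdot).
\]
This proves Part 1.

\medskip\noindent
3. \emph{Uniqueness.} The sets $\W_k=\W\big(k,(1-1/k)\theta\big)$, $k\ge1$, increase, and they cover $\U_{-\theta}$ by \eqref{eq:classes}. By stationarity and Fatou's lemma,
\[
\Pp\big\{\tilde u(-n,\cdot)\in\W_k\text{ for infinitely many }n\big\}\ge\Pp\big\{\tilde u(0,\cdot)\in\W_k\big\}\longrightarrow1\qquad(k\to\infty).
\]
So almost surely $\tilde u(-n,\cdot)$ lies in one set $\W_k$ for infinitely many $n$. Applying Part 2 with these initial times gives $(\tilde u,\tilde v)(t,\cdot)=(u,v)(t,\cdot)$ for every $t$.

\medskip\noindent
4. \emph{Velocity at infinity.} Fix $t$ and let $x\to\infty$. Let $\chi$ be the backward characteristic from $(t,x)$, let $\tau=\tau(t,x)$, and put $T=t-\tau$. Testing \eqref{eq:G} with $s=t-x/\theta$ and a straight path gives
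\[
G(t,x)\le\frac{\theta x}2+\frac1\theta\int_0^xV-S^{t-x/\theta,\,t}=\theta x+o(x).
\]
On the other hand, \eqref{eq:formula} gives $G(t,x)\ge x^2/(2T)-m_t$. Hence $x=O(T)$. In particular $T\to\infty$, so that $S^{\tau,t}=-\frac12\theta^2T+o(T)$. Since $\int_\tau^t\dot\chi=x$, completing the square in \eqref{eq:formula} yields
\[
\int_\tau^t\Big(\frac12(\dot\chi-\theta)^2+V(\chi)\Big)
=\big(G(t,x)-\theta x\big)+\Big(S^{\tau,t}+\frac12\theta^2T\Big)\le o(T).
\]
Both terms of the integrand are nonnegative. So there is a time in $(\tau,t)$ at which $\dot\chi=\theta+o(1)$ and $V(\chi)=o(1)$, and the conserved energy $E$ of $\chi$ tends to $\theta^2/2$. Once $E>0$, the velocity $\dot\chi$ cannot vanish, so it is positive. Therefore $\uh(t,x)=\sqrt{2E+2V(x)}\to\theta$. Since $a\to1$, also $u\to\theta$.

\medskip
None of the arguments for $u$ involves $v$, which gives the last assertion of the theorem.
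\end{proof}

\section{Concluding remarks}\label{sec5}

\subsection{Minimizers do not exceed the speed of light}\label{sec:light}

We minimized over all paths, without a speed limit. The next lemma, which was not needed above, shows that the limit is respected for physical data. We allow light rays, that is, the closed range $|u|\le1$ (compare \cite[Section 3.1]{BL}).

\begin{lemma}
If $|\phi|\le1$ and $|w|\le1$, then $|u|\le1$ along every minimizer, away from the boundary. In particular, the solution in Theorem~\ref{thm:main} satisfies $|u|\le1$ whenever $|\phi|\le1$.
\end{lemma}

\begin{proof}
Put $c=a^{-1/2}=\sqrt{1+2V}$ and $\Lambda(x)=\int_0^xc$. We must show that $|\dot\gamma|\le c(\gamma)$. The assumptions give $|W'|\le c$ and $\beta\le c(0)^2/2$. Hence every path on $[s,t]$ satisfies
\[
\Ac(\gamma)+\frac{t-s}2\ge\big|\Lambda(\gamma(t))-\Lambda(\gamma(s))\big|+\frac12\int_s^t\big(|\dot\gamma|-c(\gamma)\big)^2\ONE_{\gamma>0},
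\]
with equality for the light rays $\dot\ell=\pm c(\ell)$.

Suppose that a minimizer has $\gamma(t)>0$ and $|\dot\gamma(t)|>c(\gamma(t))$ at some time $t>t_0$. Its restriction to $[t_0,t]$ is a minimizer. Follow into the past the ray $\ell$ through $(t,\gamma(t))$ that moves in the same direction. Stop at the first time $s$ when it meets $\gamma$ again, or at $s=t_0$ if it does not. On $[s,t]$, the ray lies between $\gamma(\cdot)$ and $\gamma(t)$. Replacing $\gamma$ by $\ell$ on this interval therefore lowers the action by more than $|\Lambda(\gamma(s))-\Lambda(\ell(s))|$, and raises the term $W(\gamma(t_0))$ by at most this amount. This is a contradiction. The last assertion follows from Part 2 of the theorem with $w=0$.
\end{proof}

Minimizers for $S^{s,t}$ exist by the proof of Lemma~\ref{lem:min}(a). Each of their excursions from the boundary has a turning point, so it has energy $E\le0$. Since $2E=1+(u^2-1)/a$, it satisfies $|u|<1$.

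Thus, in both problems, a minimizer consists of time spent on the boundary and at most countably many characteristic arcs that respect the speed limit. Replacing excursions of total duration $\varepsilon$ by rest on the boundary raises the action by at most $V_0\varepsilon$, so paths with finitely many pieces give the same infimum. Our $U$, $S^{s,t}$ and $\rho$ are therefore those of \cite{BL}.

\subsection{Other background geometries}

The proof of Theorem~\ref{thm:main} in the variables $(x,\uh)$ used only that $V$ is smooth, nonincreasing and tends to zero, with $V'$ and $V''$ bounded. It applies unchanged to any static background that reduces to such a potential.

\end{document}
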